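\documentclass[11pt,reqno,oneside]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amssymb}
\usepackage[colorlinks]{hyperref}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bft}{\mathbf{t}}
\newcommand{\bfu}{\mathbf{u}}
\newcommand{\sym}{\mathrm{sym}}
\DeclareMathOperator{\disc}{disc}
\renewcommand{\phi}{\varphi}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Euler characteristics and eigenvalues of symmetric tensors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Galuppi, Gesmundo, Turatti and Venturello proved that a binary form of degree at least $3$, or a ternary cubic, is determined by its characteristic polynomial up to finitely many choices. We give a short proof, which consists in computing one Euler characteristic in two ways. It needs neither a classification of singular forms nor computer algebra, and it applies to ternary forms of every degree $d\geq 3$.
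\end{abstract}

\maketitle

\section{Introduction}

Eigenvalues of tensors were introduced by Lim \cite{Lim} and Qi \cite{Qi} as an extension of the spectral theory of matrices. This note concerns symmetric tensors, and the extent to which they can be recovered from their eigenvalues. We identify a tensor $T\in S^d\bbC^{n+1}$ with the form $\sum T_{i_1,\dots,i_d}x_{i_1}\cdots x_{i_d}$ of degree $d$ in $x_0,\dots,x_n$. A form is \emph{nonsingular} if its gradient vanishes only at the origin.

\begin{definition}
Let $T,\bft\in S^d\bbC^{n+1}$, with $\bft$ nonsingular. A scalar $\lambda$ is a \emph{$\bft$-eigenvalue} of $T$ if $\nabla T(w)=\lambda\nabla\bft(w)$ for some $w\neq0$, that is, if the form $T-\lambda\bft$ is singular.
\end{definition}

The eigenvalues of Lim and Qi correspond to the unit tensor $\bft=\bfu=x_0^d+\dots+x_n^d$. The $\bft$-eigenvalues of $T$ are the roots of its \emph{characteristic polynomial} $\phi^\bft_T(\lambda)$, which is monic of degree $D=(n+1)(d-1)^n$, see \eqref{eq:charpoly}. This defines a map
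\[
\Phi_{\bft,\sym}: S^d\bbC^{n+1}\to\bbC[\lambda],\qquad T\mapsto\phi^\bft_T(\lambda),
\]
and we write $\Phi_\sym=\Phi_{\bfu,\sym}$. For symmetric matrices, orthogonal conjugation produces infinite fibers. In contrast, \cite[Conjecture 1.3]{GGTV} predicts that $\Phi_\sym$ has finite fibers whenever $d\geq3$. The main result of that paper, \cite[Theorem 1.4]{GGTV}, confirms this for $n=1$ and for $(n,d)=(2,3)$; the versions for an arbitrary nonsingular $\bft$ are \cite[Theorems 5.5 and 6.2]{GGTV}. We prove a statement which contains all of these theorems.

\begin{theorem}\label{thm:main}
Let $n\in\{1,2\}$ and $d\geq3$. For every nonsingular $\bft\in S^d\bbC^{n+1}$, and in particular for $\bft=\bfu$, each fiber of $\Phi_{\bft,\sym}$ is a finite set.
\end{theorem}

As in \cite{GGTV}, the problem reduces to showing that every nonzero tensor has a nonzero eigenvalue. In \cite{GGTV} this is done by a local study of the discriminant hypersurface. For binary forms, its tangent cones are computed with Puiseux series and an induction on $d$ follows. For ternary cubics, the eight orbits of singular cubics are examined one at a time with \texttt{Macaulay2}.

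We argue globally instead. If $T$ has no nonzero eigenvalue, then the hypersurfaces $\{\bft=sT\}$, for $s\in\bbC$, are all smooth, so they form a topologically trivial family. This forces the zero set of the product $\bft\cdot T$ to have the same Euler characteristic as $\bbP^n$, see Proposition~\ref{prop:euler}. For $n=1$ this is impossible because $\bft$ has more than two roots, and for $n=2$ it is excluded by the genus formula and B\'ezout's Theorem.

\subsection*{Related work}
The reduction in Lemma~\ref{lem:reduction} is due to \cite[Remark 2.10]{GGTV}; we include a direct proof. Counting singular members of a pencil with Euler characteristics is a classical method, going back to Zeuthen and Segre; see \cite[Section 7.7]{EH}, and \cite{LY,Sul} for applications to reducible members of pencils of plane curves. The case $n=2$ is close to two deeper results, neither of which is used here. A non-isotrivial family of curves of positive genus over $\bbP^1$ has at least three singular fibers \cite{Bea}. Moreover, if the complement of a projective plane curve has nonpositive Euler characteristic, then all components of the curve are rational \cite{dJS,GP}; Lemma~\ref{lem:curves} is an elementary estimate covering the special case that we need. Finally, lower bounds for the multiplicity of a tensor eigenvalue were recently obtained in \cite{DTZ}, whereas the present problem calls for an upper bound.

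\section{Preliminaries}

In this section we define the characteristic polynomial, reduce Theorem~\ref{thm:main} to the study of one fiber, and list the textbook facts used later. Throughout, $n\geq1$, $d\geq2$, and $\bft\in S^d\bbC^{n+1}$ is nonsingular. Eigenvalue means $\bft$-eigenvalue.

\subsection{Characteristic polynomial of symmetric tensors}
The discriminant $\disc(F)$ of a form $F\in S^d\bbC^{n+1}$ is, up to a constant, the resultant of its partial derivatives. It is a homogeneous polynomial of degree $D$ in the coefficients of $F$, and it vanishes exactly when $F$ is singular \cite[Section 13.1]{GKZ}. The characteristic polynomial is $\disc(T-\lambda\bft)$, normalized to be monic:
\begin{equation}\label{eq:charpoly}
\phi^\bft_T(\lambda)=\frac{\disc(\lambda\bft-T)}{\disc(\bft)}=\lambda^D+c_1(T)\lambda^{D-1}+\dots+c_D(T).
\end{equation}
Each $c_i$ is a homogeneous polynomial of degree $i$ in the coefficients of $T$.

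\begin{lemma}\label{lem:reduction}
If every nonzero $T\in S^d\bbC^{n+1}$ has a nonzero eigenvalue, then each fiber of $\Phi_{\bft,\sym}$ is finite.
\end{lemma}
\begin{proof}
A fiber is defined by equations $c_i(T)=a_i$, for $i=1,\dots,D$. It is therefore the affine part $\{z=1\}$ of the projective variety
\[
\{[T:z]\in\bbP(S^d\bbC^{n+1}\oplus\bbC)\mid c_i(T)=a_iz^i\text{ for } i=1,\dots,D\}.
\]
A point of this variety with $z=0$ would give $T\neq0$ with $\phi^\bft_T(\lambda)=\lambda^D$, contrary to the hypothesis. A projective variety disjoint from a hyperplane is finite.
\end{proof}

\subsection{Euler characteristic}
Varieties are complex, quasi-projective, reduced and possibly reducible, and $\chi$ denotes the Euler characteristic in the Euclidean topology. By homotopy invariance, $\chi(A\times\bbC)=\chi(A)$. We use the following facts.
\begin{enumerate}
\item[(a)] \emph{Additivity} \cite[Section 4.5]{Ful}. If $B$ is a closed subvariety of $A$, then $\chi(A)=\chi(B)+\chi(A\setminus B)$. Hence $\chi(B\cup B')=\chi(B)+\chi(B')-\chi(B\cap B')$ for closed subvarieties $B,B'$.
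\item[(b)] \emph{Ehresmann's Theorem} \cite[Theorem 9.3]{Voi}. If $Z$ is a manifold and $\pi:Z\to\bbC$ is a proper submersion, then $Z$ is diffeomorphic to $\pi^{-1}(0)\times\bbC$.
\item[(c)] We have $\chi(\bbP^n)=n+1$. A smooth irreducible projective curve of genus $g$ has $\chi=2-2g$. For a smooth plane curve of degree $d$, the genus is $\binom{d-1}{2}$, so $\chi=3d-d^2$.
\end{enumerate}
It follows that every irreducible projective curve $C$ has $\chi(C)\leq2$. Indeed, $C$ is obtained from its normalization by replacing finitely many nonempty finite sets with single points, and by (a) this does not increase $\chi$.

\section{Tensors whose only eigenvalue is zero}

In this section we prove the identity on which the argument rests. It holds in every dimension, and it requires no assumption on the singularities of $T$ or on the way its zero set meets that of $\bft$.

\begin{proposition}\label{prop:euler}
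Let $X,Y\subseteq\bbP^n$ be the zero sets of $\bft$ and of $T\in S^d\bbC^{n+1}$, respectively. If $T$ has no nonzero eigenvalue, then $\chi(X\cup Y)=n+1$.
\end{proposition}
\begin{proof}
We compute the Euler characteristic of
\[
Z=\{([w],s)\in\bbP^n\times\bbC\mid \bft(w)=sT(w)\}
\]
using each of its two projections.

The form $\bft-sT$ is nonsingular for every $s\in\bbC$: for $s=0$ it is $\bft$, and for $s\neq0$ the scalar $1/s$ is not an eigenvalue of $T$. Thus, at every point of $Z$, the local equation of $Z$ has nonzero differential along $\bbP^n$. By the implicit function theorem, $Z$ is a manifold and the projection $Z\to\bbC$ is a submersion. This projection is proper because $\bbP^n$ is compact, and its fiber over $0$ is $X$. By (b), we get $\chi(Z)=\chi(X)$.

Now project to $\bbP^n$. The part of $Z$ over $Y$ is $(X\cap Y)\times\bbC$. The rest of $Z$ is the graph of the regular function $\bft/T$ on $\bbP^n\setminus Y$, so it is isomorphic to $\bbP^n\setminus Y$. By (a) and (c),
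\[
\chi(X)=\chi(Z)=\chi(X\cap Y)+(n+1)-\chi(Y).
\]
Hence $\chi(X\cup Y)=\chi(X)+\chi(Y)-\chi(X\cap Y)=n+1$.
\end{proof}

\section{Characteristic polynomial of binary and ternary forms}

In this section we prove Theorem~\ref{thm:main}. For binary forms, Proposition~\ref{prop:euler} is already enough. For ternary forms we need one estimate.

\begin{lemma}\label{lem:curves}
Let $X\subseteq\bbP^2$ be a smooth curve of degree $d\geq2$, and let $Y\subseteq\bbP^2$ be the zero set of a nonzero form of degree $d$. Then $\chi(X\cup Y)\leq3-(d-2)^2$.
\end{lemma}
\begin{proof}
Let $C_1,\dots,C_r$ be the irreducible components of $Y$ different from $X$, so that $0\leq r\leq d$. Attach them to $X$ one at a time. By B\'ezout's Theorem, $C_k$ meets $X\cup C_1\cup\dots\cup C_{k-1}$ in a finite number $m_k\geq1$ of distinct points. By (a), attaching $C_k$ changes the Euler characteristic by $\chi(C_k)-m_k\leq2-m_k\leq1$. The total change is therefore at most $d-1$, unless $r=d$ and $m_k=1$ for every $k$.

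In that case all the $C_k$ are lines, and $C_1$ meets $X$ in a single point $p$. The line $C_2$ meets both $X$ and $C_1$, but it meets their union only once, so it does so at $p$. Hence each of $C_1$ and $C_2$ meets $X$ only at $p$, with multiplicity $d\geq2$. Then both are the tangent line to $X$ at $p$, which contradicts $C_1\neq C_2$.

We conclude that $\chi(X\cup Y)\leq(3d-d^2)+(d-1)=3-(d-2)^2$.
\end{proof}

\begin{theorem}\label{thm:nonzero}
If $n\in\{1,2\}$ and $d\geq3$, then every nonzero $T\in S^d\bbC^{n+1}$ has a nonzero eigenvalue.
\end{theorem}
\begin{proof}
Let $X$ and $Y$ be the zero sets of $\bft$ and $T$ in $\bbP^n$. If $n=1$, then $X\cup Y$ is a finite set containing the $d$ distinct roots of $\bft$, so $\chi(X\cup Y)\geq d>2$. If $n=2$, then $\chi(X\cup Y)<3$ by Lemma~\ref{lem:curves}. In both cases $\chi(X\cup Y)\neq n+1$, so $T$ has a nonzero eigenvalue by Proposition~\ref{prop:euler}.
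\end{proof}

Theorem~\ref{thm:main} now follows from Theorem~\ref{thm:nonzero} and Lemma~\ref{lem:reduction}. We end with two comments.

\begin{remark}
Since $\bft$ is an arbitrary nonsingular form, Theorem~\ref{thm:nonzero} says that for $n\in\{1,2\}$ and $d\geq3$, no line in $\bbP S^d\bbC^{n+1}$ meets the discriminant hypersurface in exactly one point. This recovers \cite[Theorems 5.4 and 6.1]{GGTV} as well.
\end{remark}

\begin{remark}
The proof shows why matrices behave differently. Let $d=2$, $\bft=\bfu$ and $T=(x_0+\sqrt{-1}\,x_1)^2$, which corresponds to a nonzero nilpotent symmetric matrix. For $n=1$, the set $X\cup Y$ consists of two points. For $n=2$, it is a conic together with a tangent line. In both cases $\chi(X\cup Y)=n+1$, as Proposition~\ref{prop:euler} requires, and the bounds $d$ and $3-(d-2)^2$ used above are attained.
\end{remark}

\end{document}
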